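\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Fd}{\mathrm{F}^{d}}

\title{Swap Coboundary Expansion, One Subspace at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein and Dinur proved that the complex of $d$-faces of the $SL_{n+1}(\F_q)$-spherical building has coboundary expansion at least $\exp(-O(\sqrt d))$ over every group, provided that $n>d^5$ and $q$ is large. They deduced the same bound for the swap cosystolic expansion of the LSV complexes.

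We give a short elementary proof of their theorem, and it replaces both bounds by an absolute constant. The proof is a single induction that fixes a flag one subspace at a time. Each step glues local solutions at the cost of a constant factor, and a self-improvement lemma then removes that factor.
\end{abstract}

\section{Introduction}

In a coboundary expander, a system of group equations on the edges that is consistent on most triangles must be close to a solvable system. Agreement tests in the low acceptance regime need this property for a complex built from the large faces of a given complex $X$ \cite{DD24c,BM24}. This is the \emph{faces complex} $\Fd X$. Its vertices are the $d$-faces of $X$, and several of them form a face when they are pairwise disjoint and their union belongs to $X$.

\begin{definition}[\cite{DD24a}]
We say that $X$ has \emph{$(\beta,d)$-swap coboundary expansion} when $\Fd X$ is a $\beta$-coboundary expander. Swap cosystolic expansion is defined in the same way.
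\end{definition}

The main theorem of Dikstein and Dinur \cite[Theorem 1.4]{DD24a} is that the $SL_{n+1}(\F_q)$-spherical building has $(\exp(-O(\sqrt d)),d)$-swap coboundary expansion for $n>d^5$ and $q>q_0(n)$. Their proof restricts to $\sqrt d$ well-spread sets of colors, descends to deep links, and factors those links as tensor products. It then applies two recursive decompositions that end in cone arguments. This paper gives a direct proof.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
There are absolute constants $\beta>0$ and $q_0$ with the following property. Let $d\ge2$ and $n>d^5$, and let $q>q_0$ be a prime power. Then the $SL_{n+1}(\F_q)$-spherical building has $(\beta,d)$-swap coboundary expansion, and so does the link of each of its $d$-faces.\footnote{Theorem~\ref{thm:general} also covers the building for $d\le1$ and $n\ge20$. For $d=1$ the condition $n>d^5$ alone cannot suffice. If $n<6$ there are no triangles. If $n=6$ the faces complex retracts onto the complex of disjoint pairs in $[6]$, which has Euler characteristic $-15$ and hence nonzero first cohomology.}
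\end{theorem}

Coboundary expansion never exceeds $3$. So this determines the expansion up to a constant factor, which was one of the questions raised in \cite{DD24a}. The proof only needs $n\ge10(d+1)$ when $q$ is polynomial in $d$; see Theorem~\ref{thm:general}. As in \cite{DD24a}, there is a consequence for the Ramanujan complexes of \cite{LSV05}.

\begin{theorem}\label{thm:lsv}
There are absolute constants $\beta'>0$ and $q_0'$ with the following property. Let $d\ge2$, $n>d^5$ and $q>q_0'$. If every vertex link of a finite complex $X$ is isomorphic to the $SL_n(\F_q)$-spherical building, then $X$ has $(\beta',d)$-swap cosystolic expansion.
\end{theorem}

Here is the idea of the proof. To \emph{pin} a flag $t$ is to keep only the faces that lie in a common complete flag with $t$. If $t$ is itself complete, what remains is the complex of disjoint $(d+1)$-subsets of $[n]$, which is easily seen to expand. We work backwards from there to the empty flag. The ways of adding to $t$ a subspace $P$ of the lowest missing dimension are the points of a projective space. Two lemmas about a cochain $f$ take us from the flags $t\cup\{P\}$ to $t$.
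\begin{enumerate}
\item \textbf{Gluing} (Lemma~\ref{lem:glue}). Suppose that $f$ violates few triangles, and that it is very close to a coboundary after pinning $P$, for just a $\frac1{n+1}$ fraction of the points $P$. Then it is $\frac1{40}$-close to a coboundary before pinning $P$.
\item \textbf{Self-improvement} (Lemma~\ref{lem:improve}). If $f$ is $\frac1{40}$-close to a coboundary and violates an $\varepsilon$ fraction of the triangles, then it is $50\varepsilon$-close to a coboundary.
\end{enumerate}
The first lemma loses a constant factor in the distance, and the second recovers it. The remaining danger is that pinning $P$ increases $\varepsilon$. By Markov's inequality, it increases by a factor of at most $1+\frac1n$ for a $\frac1{n+1}$ fraction of the points, and these are all the points that gluing needs. The total loss over $n$ steps is therefore less than $e$.

The only outside fact used for Theorem~\ref{thm:main} is the second eigenvalue of the Grassmann graph. For Theorem~\ref{thm:lsv} we also use a standard local-to-global theorem, as does \cite{DD24a}.

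\subsection{Related work}

Subexponential bounds for symplectic buildings were obtained by Dikstein, Dinur and Lubotzky \cite{DDL24} and by Bafna, Lifshitz and Minzer \cite{BLM24}. O'Donnell and Singer \cite{OS25} streamlined the latter argument and applied it to the Kaufman--Oppenheim complexes. Hopkins and Ray \cite{HR26} adapted the strategy of \cite{DD24a} to the middle dimensions of the building. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV26} recently proved an inverse polynomial bound for KMS complexes. These proofs all pass to suitably arranged sets of colors and then estimate cones or Dehn functions. We know of no earlier bound for the building that is independent of $d$.

Our ingredients have clear precedents. Gluing local solutions by correcting the cochain of their differences is due to Gotlib and Kaufman \cite{GK23}, and is developed further in \cite{DD24a,BLM24}. Extending a solution to more colors by a majority vote comes from \cite{DD24b}. Lemma~\ref{lem:improve} is a form of the expansion of small minimal cochains \cite{KKL14,EK16,KM21}. The base of our induction is the argument of \cite[Section 7.4]{DD24a} for the complete complex. Pairing a lossy inductive step with a sharp bound at small distances follows the analysis of Reed--Muller testing in \cite{BKSSZ10}. We prove the versions that we need. What is new is the induction over pinned flags, together with the observation that a sparse set of points is enough for gluing.

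\subsection{Open questions}

Our gluing step uses the fact that any three points of a projective space lie in a plane. Is there a substitute that gives constant swap expansion for symplectic buildings, or for the complexes in \cite{OS25,DOV26}? We also do not know whether the lower bound on $q$ in Theorem~\ref{thm:general} is needed.

\section{Preliminaries}

\subsection{Majority and expansion}

All random variables take finitely many values. The \emph{correlation} $\cor(A;B)$ is the least $\lambda\ge0$ such that
\[
|\Cov(\varphi(A),\psi(B))|\le\lambda\sqrt{\Var\varphi(A)\cdot\Var\psi(B)}
\]
for all real functions $\varphi,\psi$. For the endpoints of a random edge of a graph, this is the two-sided spectral expansion. A \emph{majority value} of a random variable is any one of its most likely values.

\begin{claim}\label{claim:maj}
Let $x,y$ be identically distributed with $\cor(x;y)\le\lambda\le 1$. Let $\varphi$ be any function, and let $\gamma$ be a majority value of $\varphi(x)$. Then $(1-\lambda)\Pr[\varphi(x)\ne\gamma]\le\Pr[\varphi(x)\ne\varphi(y)]$.
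\end{claim}

\begin{proof}
Let $p_i$ be the probabilities of the values of $\varphi(x)$. Then $\Pr[\varphi(x)=\varphi(y)]\le\sum_i\big(p_i^2+\lambda p_i(1-p_i)\big)$. Hence $\Pr[\varphi(x)\ne\varphi(y)]\ge(1-\lambda)(1-\sum_ip_i^2)\ge(1-\lambda)(1-\max_ip_i)$.
\end{proof}

\subsection{Coboundary and cosystolic expansion}

We describe a weighted complex by its random triangle $(x,y,z)$, whose distribution is invariant under reordering. Its random edge is $(x,y)$ and its random vertex is $x$. A random triangle of $\Fd X$ consists of three random disjoint $(d+1)$-subsets of a uniformly random top face of $X$. Taking $d=0$ gives the weights of $X$ itself.

Let $\Gamma$ be a group. A \emph{cochain} is a map $f$ from directed edges to $\Gamma$ with $f(y,x)=f(x,y)^{-1}$. It \emph{satisfies} the triangle $xyz$ if $f(x,y)f(y,z)=f(x,z)$, and \emph{violates} it otherwise. This does not depend on the order of the vertices. We write $\wt(\delta f)$ for the probability that a random triangle is violated, and call $f$ a \emph{cocycle} if this is zero. The \emph{coboundary} of a map $g$ from vertices to $\Gamma$ is $\delta g(x,y)=g(x)g(y)^{-1}$, and $B^1$ is the set of coboundaries. The distance between two cochains is the probability that they differ on a random edge.

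A complex is a \emph{$\beta$-coboundary expander} if $\beta\cdot\dist(f,B^1)\le\wt(\delta f)$ for every group $\Gamma$ and every cochain $f$. It is a \emph{$\beta$-cosystolic expander} if this holds with the set of cocycles in place of $B^1$.

\subsection{The spherical building and its pinned faces complexes}

The $SL_{n+1}(\F_q)$-spherical building $\Sph$ is the complex of \emph{flags}, that is, chains of nonzero proper subspaces of $V=\F_q^{n+1}$. The \emph{color} of a subspace is its dimension, and $\col(t)\subseteq[n]$ is the set of colors of a flag $t$. The link of $t$ is $\Sph_t$. A \emph{chamber} is a complete flag $C=(C_1\subset\dots\subset C_n)$. A uniformly random chamber containing $t$ amounts to independent uniform complete flags in the successive quotients of $t\cup\{0,V\}$. From now on $k=d+1$.

\begin{definition}[Pinned faces complex]
Let $t$ be a flag and let $\Omega\subseteq[n]$ have at least $3k$ elements. A random triangle of $Y(t,\Omega)$ is obtained by choosing a uniformly random chamber containing $t$ and restricting it to three uniformly random disjoint $k$-subsets of $\Omega$.
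\end{definition}

The set $\Omega$ is allowed to meet $\col(t)$. When $\Omega=[n]\setminus\col(t)$, we get the triangles of $\Fd\Sph_t$ with their usual weights. Two properties are immediate from the definition.
\begin{itemize}
\item In a random triangle $(x,y,z)$, given $x$, the pair $(y,z)$ is a random edge of $Y(t\cup x,\Omega\setminus\col(x))$.
\item A random edge, conditioned on its colors lying in $\Omega'\subseteq\Omega$, is a random edge of $Y(t,\Omega')$.
\end{itemize}

We also need the spectral expansion of swap walks \cite{DD19,AJT19}. The following form is proved in Appendix~\ref{app}.

\begin{claim}\label{claim:swap}
Let $q\ge9$. Choose a uniformly random chamber containing $t$, and list its members at $a+b$ random distinct colors of $\Omega$. The correlation between the first $a$ and the last $b$ subspaces is at most $\sqrt{ab}/(|\Omega|-a-b+1)$.
\end{claim}

In particular, a random triangle $(x,y,z)$ of $Y(t,\Omega)$ satisfies
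\begin{align}
&\cor(x;y)\le\tfrac12&&\text{if }|\Omega|\ge4k,\label{eq:half}\\
&\cor(x;(y,z))\le\tfrac14\quad\text{and}\quad\cor(y;z\mid x)\le\tfrac17\text{ for every }x&&\text{if }|\Omega|\ge10k.\label{eq:mix}
\end{align}

\section{Self-improvement}

This section shows that a cochain which is moderately close to a coboundary is as close as its violated triangles allow, up to a constant factor.

\begin{lemma}\label{lem:improve}
Let $f$ be a cochain on a complex that satisfies the two correlation bounds in \eqref{eq:mix}. If $\dist(f,B^1)\le\frac1{40}$, then $\dist(f,B^1)\le50\wt(\delta f)$.
\end{lemma}

\begin{proof}
Put $\alpha=\dist(f,B^1)$ and $\varepsilon=\wt(\delta f)$. Let $\delta g$ be a closest coboundary, and replace $f(x,y)$ by $g(x)^{-1}f(x,y)g(y)$. This changes neither $\alpha$ nor $\varepsilon$. Call an edge \emph{marked} if $f\ne1$ on it, and let $a(x)=\Pr[xy\text{ is marked}\mid x]$. Then $\E a=\alpha$.

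Given $x$, the identity is a majority value of $f(x,y)$, since otherwise changing $g$ at $x$ alone would give a closer coboundary. By Claim~\ref{claim:maj},
\[
\tfrac67\,a(x)\le\Pr[f(x,y)\ne f(x,z)\mid x]\le\Pr[yz\text{ is marked}\mid x]+\Pr[xyz\text{ is violated}\mid x].
\]
Multiply by $a(x)\le1$ and average over $x$. Both $a(x)$ and the indicator that $yz$ is marked have mean $\alpha$ and variance at most $\alpha$, so
\[
\tfrac67\E[a^2]\le\alpha^2+\tfrac14\alpha+\varepsilon.
\]
A satisfied triangle cannot have exactly one marked edge. Therefore
\[
\alpha\le\varepsilon+2\Pr[xy\text{ and }xz\text{ are marked}]\le\varepsilon+2\E\big[a^2+\tfrac17a\big]\le\tfrac{10}3\varepsilon+\big(\tfrac{73}{84}+\tfrac73\alpha\big)\alpha.
\]
For $\alpha\le\frac1{40}$ the last bracket is less than $\frac{14}{15}$, and so $\alpha\le50\varepsilon$.
\end{proof}

\section{Gluing from a sparse set of points}\label{sec:glue}

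\subsection{Notation and statement}\label{sec:notation}

In this section and the next we fix a flag $s$, and put $\Omega=[n]\setminus\col(s)$, $m=|\Omega|$ and $\eta=10^{-5}$. We assume that
\begin{equation}\label{eq:params}
m\ge10k\qquad\text{and}\qquad q\ge10^7\,m^{15k/m}.
\end{equation}
We also fix a cochain $f$ on $Y(s,\Omega)$. For a flag $t\supseteq s$, let $\varepsilon(t)$ and $D(t)$ be the values of $\wt(\delta f)$ and $\dist(f,B^1)$ for the restriction of $f$ to $Y(t,\Omega)$.

Let $t\supseteq s$ be a flag that is not a chamber, and let $j+1$ be its least missing color. Let $U\subset T$ be the consecutive members of $t\cup\{0,V\}$ with $\dim U=j$. A \emph{point} over $t$ is a subspace $P$ of dimension $j+1$ between $U$ and $T$, that is, a point of the projective space of $T/U$.

\begin{lemma}[Gluing]\label{lem:glue}
Suppose that $\varepsilon(t)\le\eta$. Suppose also that $D(t\cup\{P\})\le\eta$ for all $P$ in a set $G$ that contains at least a $\frac1{m+1}$ fraction of the points over $t$. Then $D(t)\le\frac1{40}$.
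\end{lemma}

A subspace only slightly larger than $U$ may contain no point of $G$, so at first we set such subspaces aside. Let
\[
w=\Big\lfloor\frac m{5k}\Big\rfloor\ge2,\qquad\Omega'=\Omega\setminus\{j+1,\dots,j+w\}.
\]
Then $|\Omega'|\ge8k$. Since $w-1\ge m/(15k)$, we also have $q^{w-1}\ge10^7m$. Call a vertex \emph{clear} if all its colors lie in $\Omega'$. In a random triangle, any one or two specified vertices are clear with probability at least
\begin{equation}\label{eq:clear}
1-\frac{2kw}{m-2k}\ge\frac12,
\end{equation}
even conditioned on the remaining vertices. Let $D'(t)$ be the value of $\dist(f,B^1)$ on $Y(t,\Omega')$.

\begin{claim}\label{claim:clear}
Under the assumptions of Lemma~\ref{lem:glue}, $D'(t)\le147\eta$.
\end{claim}

\begin{claim}\label{claim:extend}
$D(t)\le16D'(t)+18\varepsilon(t)$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
The two claims give $D(t)\le2370\eta<\frac1{40}$.
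\end{proof}

\subsection{Gluing on the clear vertices}

Let $\sigma$ be a vertex or an edge of $Y(t,\Omega')$. Let $W=W(\sigma)$ be the smallest among $T$ and the subspaces in $\sigma$ of dimension greater than $j$. For $\ell\le3$, there are two natural ways of sampling $\sigma$ together with $\ell$ points of $G$.
\begin{itemize}
\item[$\mu_\ell$:] Choose $\sigma$ at random in $Y(t,\Omega')$. Then choose $P_1,\dots,P_\ell$ independently and uniformly from the points of $G$ inside $W$ (or from all of $G$, if there are none).
\item[$\nu_\ell$:] Choose $P_1,\dots,P_\ell$ independently and uniformly from $G$. Then choose $\sigma$ at random in $Y(t\cup\{P_1+\dots+P_\ell\},\Omega')$. If the sum equals $T$, nothing is added to $t$.
\end{itemize}
Each distribution has a vertex version and an edge version. In the edge version of $\nu_\ell$, forgetting either endpoint gives the vertex version.

\begin{claim}\label{claim:sample}
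In both versions, $\mu_\ell$ and $\nu_\ell$ are within total variation distance $\eta$.
\end{claim}

We prove this right after using it. Forgetting one point of $\mu_\ell$ gives $\mu_{\ell-1}$. Hence forgetting one point of $\nu_\ell$ gives a distribution within $2\eta$ of $\nu_{\ell-1}$.

\begin{proof}[Proof of Claim~\ref{claim:clear}]
For $P\in G$, let $\delta g_P$ be a coboundary closest to $f$ on $Y(t\cup\{P\},\Omega)$, and extend $g_P$ arbitrarily to all other vertices. By \eqref{eq:clear},
\begin{equation}\label{eq:local}
\Pr_{\nu_1}[f(x,y)\ne\delta g_{P_1}(x,y)]\le2\eta.
\end{equation}

\emph{Two solutions differ by a shift.} Under $\nu_2$, each of $\delta g_{P_1}$ and $\delta g_{P_2}$ differs from $f$ on $(x,y)$ with probability at most $4\eta$. When neither does, the function $g_{P_1}^{-1}g_{P_2}$ takes the same value at $x$ and at $y$. Let $h(P_1,P_2)$ be a majority value of $g_{P_1}(x)^{-1}g_{P_2}(x)$, given $P_1$ and $P_2$. By Claim~\ref{claim:maj} and \eqref{eq:half},
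\begin{equation}\label{eq:shift}
\Pr_{\nu_2}[g_{P_2}(x)\ne g_{P_1}(x)h(P_1,P_2)]\le16\eta.
\end{equation}

\emph{The shifts can be removed.} Under $\nu_3$, the equality $g_{P_b}(x)=g_{P_a}(x)h(P_a,P_b)$ fails with probability at most $18\eta$ for each pair $a<b$. When all three hold,
\begin{equation}\label{eq:triple}
h(P_1,P_2)h(P_2,P_3)=h(P_1,P_3).
\end{equation}
The three points are independent, so there is a value $P_*$ of $P_3$ for which \eqref{eq:triple} fails with probability at most $54\eta$ over $P_1,P_2$. Put $\tilde g_P(x)=g_P(x)h(P,P_*)$. Then $\delta\tilde g_P=\delta g_P$, and \eqref{eq:shift} gives
\[
\Pr_{\nu_2}[\tilde g_{P_1}(x)\ne\tilde g_{P_2}(x)]\le70\eta.
\]

\emph{Taking a majority.} Under $\mu_2$ the last probability is at most $71\eta$, and $P_1,P_2$ are independent given $x$. Let $g(x)$ be a majority value of $\tilde g_{P_1}(x)$ given $x$. By Claim~\ref{claim:maj} with $\lambda=0$, we have $g(x)\ne\tilde g_{P_1}(x)$ with probability at most $71\eta$ under $\mu_1$, and hence at most $72\eta$ under $\nu_1$. Apply this to both endpoints of an edge and use \eqref{eq:local}:
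\[
\Pr_{\nu_1}[f(x,y)\ne\delta g(x,y)]\le2\eta+2\cdot72\eta=146\eta.
\]
Under $\mu_1$ this probability is at most $147\eta$, and there $(x,y)$ is a random edge of $Y(t,\Omega')$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:sample}]
The colors of $\sigma$ are chosen in the same way in both distributions, so fix them. This fixes $a=\dim W/U$, and either $W=T$ or $a\ge w+1\ge3$. Under $\mu_\ell$, the face $\sigma$ is uniform among those with these colors that are compatible with $t$. Under $\nu_\ell$, given the points, it has this same distribution conditioned on $W\supseteq P_1+\dots+P_\ell$. If $W=T$, the two distributions therefore coincide.

Otherwise $W/U$ is a uniform $a$-dimensional subspace of $T/U$. With $N=\dim T/U$, the probability that it contains $i\le3$ given linearly independent points is
\[
\pi_i=\prod_{r=0}^{i-1}\frac{q^a-q^r}{q^N-q^r}\le\pi_1^{\,i}.
\]
Let $Z$ be the number of points of $G$ inside $W$. Its mean is
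\[
M=|G|\pi_1\ge\frac{q^a-1}{(q-1)(m+1)}\ge\frac{q^w}{2m}\ge\frac{10^7q}2,
\]
and $\Var Z\le M$ because $\pi_2\le\pi_1^2$. For linearly independent $P_1,\dots,P_\ell\in G$ inside $W(\sigma)$,
\[
\mu_\ell(\sigma,P_1,\dots,P_\ell)=\frac{\Pr[\sigma]}{Z^\ell},\qquad
\nu_\ell(\sigma,P_1,\dots,P_\ell)=\frac{\Pr[\sigma]}{|G|^\ell\pi_\ell}\ge\frac{\Pr[\sigma]}{M^\ell}.
\]
The total variation distance is $\sum(\mu_\ell-\nu_\ell)_+$, and these outcomes contribute at most
\[
\E\big(1-(Z/M)^\ell\big)_+\le3\E|1-Z/M|\le3/\sqrt M.
\]
The other outcomes have small $\mu_\ell$-mass. Indeed, $\Pr[Z<M/2]\le4/M$ by Chebyshev's inequality. If $Z\ge M/2$, the points are linearly dependent with probability at most $2(q+2)/M$, since a line has $q+1$ points. The distance is thus at most $3/\sqrt M+(2q+8)/M<\eta$.
\end{proof}

\subsection{Extending to all vertices}

\begin{proof}[Proof of Claim~\ref{claim:extend}]
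Let $\delta g$ be a coboundary closest to $f$ on $Y(t,\Omega')$, and let $(x,y,z)$ be a random triangle of $Y(t,\Omega)$. A clear neighbor $y$ of $x$ casts the \emph{vote} $f(x,y)g(y)$. For every vertex $x$, let $\hat g(x)$ be a majority value of this vote, given $x$ and given that $y$ is clear.

Given $x$ and given that $y$ and $z$ are clear, $(y,z)$ is a random edge of $Y(t\cup x,\Omega'\setminus\col(x))$. So Claim~\ref{claim:maj}, \eqref{eq:half} and \eqref{eq:clear} give
\begin{align*}
\Pr[y\text{ is clear and }\hat g(x)\ne f(x,y)g(y)]
&\le4\Pr[y,z\text{ are clear and their votes differ}]\\
&\le4\big(\varepsilon(t)+D'(t)\big).
\end{align*}
The last step holds because the two votes agree when $xyz$ is satisfied and $f(y,z)=\delta g(y,z)$.

Now suppose that $y$ is clear, $xyz$ is satisfied, $\hat g(x)=f(x,y)g(y)$ and $\hat g(z)=f(z,y)g(y)$. Then $\delta\hat g(x,z)=f(x,y)f(y,z)=f(x,z)$. Using \eqref{eq:clear} once more,
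\[
\tfrac12\Pr[f(x,z)\ne\delta\hat g(x,z)]\le\Pr[y\text{ is clear and }f(x,z)\ne\delta\hat g(x,z)]\le\varepsilon(t)+8\big(\varepsilon(t)+D'(t)\big).\qedhere
\]
\end{proof}

\section{Swap coboundary expansion of the spherical building}

\begin{theorem}[General form of Theorem~\ref{thm:main}]\label{thm:general}
Let $d\ge0$ and $k=d+1$. Let $s$ be a flag of $\Sph$, possibly empty, and let $m=n-|s|$. If $m\ge10k$ and $q\ge10^7m^{15k/m}$, then $\Fd\Sph_s$ is a $10^{-8}$-coboundary expander.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:general}]
Here $|s|\le d+1$, so $m\ge d^5-d\ge\max\{10k,k^2\}$. Hence $m^{15k/m}\le m^{15/\sqrt m}\le e^{30/e}<10^5$, and we can take $q_0=10^{12}$.
\end{proof}

We keep the notation of Section~\ref{sec:notation}. The next claim is the base of the induction.

\begin{claim}\label{claim:base}
If $t$ is a chamber, then $D(t)\le5\varepsilon(t)$.
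\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show by induction on $u=n-|t|$ that every flag $t\supseteq s$ satisfies
\begin{equation}\label{eq:induction}
\varepsilon(t)\le\frac\eta{50}\Big(1+\frac1m\Big)^{-u}\quad\Longrightarrow\quad D(t)\le50\,\varepsilon(t).
\end{equation}
For $u=0$ this follows from Claim~\ref{claim:base}. Let $u>0$ and assume the left-hand side. A uniform chamber containing $t$ can be sampled by first choosing a uniform point $P$ over $t$, so $\E_P\,\varepsilon(t\cup\{P\})=\varepsilon(t)$. By Markov's inequality, the set
\[
G=\big\{P:\ \varepsilon(t\cup\{P\})\le(1+\tfrac1m)\,\varepsilon(t)\big\}
\]
contains at least a $\frac1{m+1}$ fraction of the points. The induction hypothesis gives $D(t\cup\{P\})\le\eta$ for all $P\in G$. By Lemma~\ref{lem:glue}, $D(t)\le\frac1{40}$. By Lemma~\ref{lem:improve} and \eqref{eq:mix}, $D(t)\le50\varepsilon(t)$. This proves \eqref{eq:induction}.

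Now take $t=s$, so that $u=m$. If $\varepsilon(s)\le\eta/150$, then \eqref{eq:induction} gives $D(s)\le50\varepsilon(s)$. Otherwise $D(s)\le1\le10^8\varepsilon(s)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:base}]
We repeat the argument of \cite[Section 7.4]{DD24a}. Identify the vertices of $Y(t,\Omega)$ with the $k$-subsets of $\Omega$, and fix one of them, $x_0$. For each vertex $x$ choose a vertex $x'$ disjoint from $x_0$ and $x$, and put $g(x)=f(x,x')f(x',x_0)$. For each edge $xy$ choose a vertex $z$ disjoint from all vertices of the closed walk $x_0,x',x,y,y',x_0$. This is possible because $m\ge6k$. Suppose that the five triangles formed by $z$ and the edges of the walk are satisfied. Then the product of $f$ along the walk is $1$, which says that $f(x,y)=\delta g(x,y)$.

Apply this construction to $f$ composed with a uniformly random permutation of $\Omega$. The permutation does not change the distance to $B^1$, and each of the five triangles is now violated with probability $\varepsilon(t)$.
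\end{proof}

\section{From the building to swap cosystolic expansion}

A complex is a \emph{$\lambda$-one-sided local spectral expander} if the random walk on the graph of each link of dimension at least one, including the complex itself, has second largest eigenvalue at most $\lambda$. We use the following local-to-global theorem, which builds on \cite{KKL14,EK16}.

\begin{theorem}[\cite{DD24b}]\label{thm:ltg}
Let $X$ be a $\lambda$-one-sided local spectral expander of dimension at least $3$ whose vertex links are $\beta$-coboundary expanders. Then $X$ is a $\big(\frac{(1-\lambda)\beta}{24}-e\lambda\big)$-cosystolic expander.
\end{theorem}

We apply it to $X$ itself, and pass to $\Fd X$ by gluing over the vertices of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:lsv}]
All implicit constants are absolute. We may assume that $X$ is connected, by treating each component separately. The building is a $\frac2{\sqrt q-1}$-one-sided local spectral expander (see the end of Appendix~\ref{app}). By Oppenheim's theorem \cite{Opp18}, a bound of $\lambda$ for the vertex links of a connected complex gives a bound of $\lambda/(1-\lambda)$ for the complex. Since $n-1\ge d^5$, Theorem~\ref{thm:general} shows that $X_v$ and $\Fd X_v$ are $10^{-8}$-coboundary expanders for every vertex $v$. So for large $q_0'$, Theorem~\ref{thm:ltg} shows that $X$ is an $\Omega(1)$-cosystolic expander.

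Let $f$ be a cochain on $\Fd X$ with $\wt(\delta f)=\varepsilon$. Inside a random top face, choose vertices $u,v,v'$ and $d$-faces $x,y,z$ at random, all disjoint. For each $v$, let $\delta g_v$ be a coboundary closest to $f$ on $\Fd X_v$. Given $v$, the triple $(x,y,z)$ is a random triangle of $\Fd X_v$, so
\[
\Pr[f(x,y)\ne\delta g_v(x,y)]=O(\varepsilon).
\]
Let $h(u,v)$ be a majority value of $g_u(x)^{-1}g_v(x)$ given $u,v$, with ties broken so that $h$ is a cochain on $X$. The link $X_{uv}$ is a link in the building, so Claim~\ref{claim:maj} and \eqref{eq:half} give
\begin{equation}\label{eq:lsv}
\Pr[g_v(x)\ne g_u(x)h(u,v)]=O(\varepsilon).
\end{equation}
Applying this to the three edges of $uvv'$ shows that $\wt(\delta h)=O(\varepsilon)$. Replace $h$ by a closest cocycle on $X$. By cosystolic expansion, \eqref{eq:lsv} still holds.

Fix a vertex $r(x)\in x$ in each $d$-face $x$, and put $\tilde g_v(x)=g_v(x)h(v,r(x))$. Since $h$ is a cocycle, \eqref{eq:lsv} says that $\Pr[\tilde g_u(x)\ne\tilde g_v(x)]=O(\varepsilon)$. Given $x$, we have $\cor(u;v)\le\frac12$ by Claim~\ref{claim:swap}. So a majority value $g(x)$ of $\tilde g_v(x)$ given $x$ satisfies $\Pr[g(x)\ne\tilde g_v(x)]=O(\varepsilon)$. With probability $1-O(\varepsilon)$, therefore,
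\[
f(x,y)=g_v(x)g_v(y)^{-1}=g(x)\,h(r(x),v)\,h(v,r(y))\,g(y)^{-1}=g(x)\,h(r(x),r(y))\,g(y)^{-1}.
\]
The right-hand side is a cocycle on $\Fd X$.
\end{proof}

\appendix
\section{The spectral estimate}\label{app}

The computation below is standard. See \cite{HR26} for the case $a=b=1$ in links, and \cite{DD19,AJT19,AP23} for bounds on swap walks.

\begin{proof}[Proof of Claim~\ref{claim:swap}]
\emph{Two fixed colors.} Write $[r]_q=(q^r-1)/(q-1)$. In the Grassmann graph, two $i$-dimensional subspaces of $\F_q^N$ are adjacent when they meet in dimension $i-1$. Its adjacency matrix $J$ has second largest eigenvalue $q^2[i-1]_q[N-i-1]_q-1$ \cite[Theorem 9.3.3]{BCN89}. The walk that goes up one dimension and back down has matrix $(J+[N-i]_qI)/([N-i]_q[i+1]_q)$, so its second eigenvalue is
\[
\frac{q\,[i]_q\,[N-i-1]_q}{[i+1]_q\,[N-i]_q}\le\frac1q.
\]
Hence consecutive members of a uniform chamber $C\supseteq t$ have correlation at most $q^{-1/2}$. (The correlation is zero if either one belongs to $t$.) The sequence $C_1,\dots,C_n$ is a Markov chain, so $\cor(C_i;C_{i'})\le q^{-|i-i'|/2}$.

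\emph{Two random colors.} Let $i,i'$ be random distinct colors of $\Omega$, and let $\varphi,\psi$ have mean zero. Split $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ depends only on the color and $\varphi_1$ has mean zero on each color. Split $\psi$ in the same way. The mixed terms of $\E[\varphi(C_i)\psi(C_{i'})]$ vanish, and the other two satisfy
\begin{equation}\label{eq:split}
\E[\varphi_0(C_i)\psi_0(C_{i'})]=-\frac{\langle\varphi_0,\psi_0\rangle}{|\Omega|-1},\qquad
\big|\E[\varphi_1(C_i)\psi_1(C_{i'})]\big|\le\frac2{\sqrt q-1}\cdot\frac{\|\varphi_1\|\,\|\psi_1\|}{|\Omega|-1}.
\end{equation}
The inequality holds because the symmetric matrix with zero diagonal and entries $q^{-|i-i'|/2}$ elsewhere has row sums, and hence norm, at most $2/(\sqrt q-1)$. For $q\ge9$ this factor is at most $1$, and Cauchy--Schwarz gives $\cor(C_i;C_{i'})\le1/(|\Omega|-1)$.

\emph{Tuples.} Suppose that $\cor(A;B)\le\lambda$, and that $\cor(A';B\mid A)\le\lambda'$ for every value of $A$. For functions $\varphi(A,A')$ and $\psi(B)$ of variance one,
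\begin{align*}
\Cov(\varphi,\psi)&=\Cov(\E[\varphi\mid A],\psi)+\E\Cov(\varphi,\psi\mid A)\\
&\le\lambda\sqrt{\Var\E[\varphi\mid A]}+\lambda'\sqrt{\E\Var(\varphi\mid A)}\le\sqrt{\lambda^2+\lambda'^2}.
\end{align*}
Thus $\cor((A,A');B)^2\le\lambda^2+\lambda'^2$. Applying this repeatedly to both tuples bounds their squared correlation by a sum of $ab$ terms. Each term is the squared correlation of two of the subspaces, conditioned on at most $a+b-2$ others. The conditioning adds those subspaces to $t$ and removes their colors from $\Omega$. So each term is at most $(|\Omega|-a-b+1)^{-2}$.
\end{proof}

Finally, take $\Omega=[n]\setminus\col(t)$ and $\psi=\varphi$ in \eqref{eq:split}. The first term is then nonpositive, which shows that $\Sph$ is a $\frac2{\sqrt q-1}$-one-sided local spectral expander.

\end{document}
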